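\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,framed,fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{How Much Memory Do $L_2$-Heavy-Hitters Need on Sliding Windows?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider the task of reporting every element that appears more than $\gamma L_2$ times among the last $N$ elements of a stream, and none that appears fewer than $(1-\epsilon)\gamma L_2$ times. For a polynomial universe and constant failure probability we determine its memory complexity up to a constant factor: it is $\Theta(\gamma^{-2}\epsilon^{-2}\log^2N)$ bits whenever $\gamma\epsilon\ge N^{-1/2+\Omega(1)}$.

For constant $\epsilon$, the same $O(\gamma^{-2}\log^2N)$ bits suffice to be correct with high probability \emph{at all times} of a polynomially long stream. This is the memory of a single \textsc{CountSketch}. Earlier algorithms needed more than $\gamma^{-2}\log^3N$ bits for this guarantee.

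For small $\epsilon$ we show that high probability does have a price: failure probability $\delta$ requires $\Omega(\epsilon^{-2}\log\frac1\epsilon\log\frac1\delta\log N)$ bits. Our bounds match in all four parameters, except in a narrow range where they differ by a factor of at most $O(\min\{\log\frac1\epsilon,\log\log N\})$.
\end{abstract}

\section{Introduction}

Let $a_1,a_2,\ldots$ be a stream of elements of $[u]=\{1,\ldots,u\}$. In the \emph{sliding window model}~\cite{DGIM02}, a query at time $t$ concerns only the \emph{window} $a_{t-N+1},\ldots,a_t$, and the algorithm should use far less memory than the window occupies. Write $n_i$ for the number of occurrences of $i$ in the window, and $L_2=(\sum_in_i^2)^{1/2}$. We study the following problem.

\begin{definition}[$(\gamma,\epsilon)$-approximation of $L_2$-frequent elements~\cite{BGO}]\label{def:hh}
Report a set that contains every $i$ with $n_i>\gamma L_2$ and contains no $i$ with $n_i<(1-\epsilon)\gamma L_2$.
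\end{definition}

Braverman, Gelles and Ostrovsky~\cite{BGO} gave the first polylogarithmic solution; their stated bound amounts to $O(\gamma^{-2}\epsilon^{-4}\log^3N)$ bits. For the fixed gap $\epsilon=11/12$, Braverman, Grigorescu, Lang, Woodruff and Zhou~\cite{BGLWZ} obtained $O(\gamma^{-2}\log^3N(\log\frac1\gamma+\log\log N))$ bits and a lower bound of $\Omega(\gamma^{-2}\log^2N)$. The best previous algorithm, for the same gap, is due to Feng, Swartworth and Woodruff~\cite{FSW} and uses
\[
O\big(\gamma^{-2}\log^2N\,(\log\tfrac1\gamma+\log\log N)\big)
\]
bits. It answers one query with probability $2/3$, and amplifying it to all times costs another factor of $\log N$. This leaves three questions. Is the last factor in the bound necessary? What is the dependence on $\epsilon$? What does it cost to be correct at all times?

\medskip\noindent\textbf{Our Results.}
An algorithm has \emph{failure probability $\delta$} if, for every fixed stream and query time, it errs with probability at most $\delta$. Memory is measured in bits and in the worst case, and our upper bounds include the random seeds. Throughout, $0<\gamma,\epsilon,\delta\le\frac13$, and $u,\frac1\gamma,\frac1\epsilon,\frac1\delta$ are bounded by a fixed polynomial in $N$.

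\begin{theorem}\label{thm:main}
Let
\[
\cM=\frac{\log^2N}{\gamma^2\epsilon^2}+\frac{\log\frac1\epsilon\,\log\frac1\delta\,\log N}{\epsilon^2}
\qquad\text{and}\qquad h=\min\Big\{\log\frac1\epsilon,\ \log\log N\Big\}.
\]
\begin{enumerate}
\item[(i)] There is a sliding window algorithm for the $(\gamma,\epsilon)$-approximation of $L_2$-frequent elements with failure probability $\delta$ and memory $O(\cM+h^2\epsilon^{-2}\log\frac1\delta\log N)$.
\item[(ii)] If $u\ge3N$ and $\gamma\epsilon\ge N^{-1/2+\zeta}$ for a constant $\zeta>0$, then every such algorithm needs memory $\Omega(\cM)$.
\end{enumerate}
\end{theorem}

The algorithm also answers for any shorter window named at query time. Some restriction on $\gamma\epsilon$ is needed in (ii), since the whole window fits in $O(N\log N)$ bits. Under the hypotheses of (ii), the theorem has the following consequences.
\begin{itemize}
\item For constant $\delta$, and in fact for all $\delta\ge N^{-1/(\log\log N)^2}$, the complexity is $\Theta(\gamma^{-2}\epsilon^{-2}\log^2N)$.
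\item If $\epsilon$ is constant, or more generally if $\gamma=O(1/h)$, the complexity remains $\Theta(\gamma^{-2}\epsilon^{-2}\log^2N)$ for $\delta=1/\mathrm{poly}(N)$. A union bound then gives correctness at all times of a polynomially long stream.
\item The previous statement is false without a condition on $\gamma$ and $\epsilon$. For example, if $\gamma$ is constant, $\epsilon=N^{-1/4}$ and $\delta=1/N$, the complexity is $\Theta(\epsilon^{-2}\log^3N)$. It is $\Theta(\cM)$ whenever $\log\frac1\epsilon\ge(\log\log N)^2$.
\end{itemize}
For parameters outside all three cases we do not determine the exact order. There the two bounds differ by a factor of $O(h)$.

The algorithm has two components. The first estimates all frequencies to within $\eta L_2$, at all times, in $O(\eta^{-2}\log^2N)$ bits (Theorem~\ref{thm:freq}). The second estimates $L_2$ itself (Theorem~\ref{thm:norm}). For constant $\delta$ it takes $O(\epsilon^{-2}\log^2N)$ bits, which meets the lower bound of~\cite{FSW} for that problem and removes the $\log\frac1\epsilon$ and $\log\log N$ factors from their upper bound.

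\medskip\noindent\textbf{A Broader Perspective.}
A smooth histogram~\cite{BO07} pays three logarithms: it follows $\log N$ suffixes, each with $\log N$ repetitions of a sketch, and each counter has $\log N$ bits. The approach of~\cite{FSW} reduces the number of repetitions. We keep the repetitions and shorten the counters. We store one exact linear sketch of the entire stream, and represent a suffix by the difference between the \emph{rounded} values of that sketch at its two ends. This difference can be updated with no accumulation of error, and it takes $O(1)$ bits per counter on average. The device is not specific to \textsc{CountSketch}, and may be useful for other linear sketches.

\medskip\noindent\textbf{Previous Works.}
\paragraph{Frequent elements.}
We build on \textsc{CountSketch}~\cite{CCF02} and on the sketch of Alon, Matias and Szegedy~\cite{AMS99}. When elements never expire, BPTree~\cite{BPTree} saves a logarithmic factor over \textsc{CountSketch} at constant failure probability. Keeping a few recent time stamps at each scale goes back to Gibbons and Tirthapura~\cite{GT02}. Lee and Ting~\cite{LT06} record the times at which a count passes multiples of a threshold, in the $L_1$ setting. Counting an element only after a sketch has noticed it is an idea used in~\cite{BGLWZ}.

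\paragraph{Norm estimation.}
The multi-scale decomposition in Section~\ref{sec:chain} is that of the difference estimators of Woodruff and Zhou~\cite{WZ21}. Jayaram and Woodruff~\cite{JW19} round sketches to save communication, and \cite{FSW} use their rounding on sliding windows to improve the dependence on $\epsilon$ for $F_p$ with $p<2$. Section~\ref{sec:sample} uses subsampling~\cite{IW05}, the telescoping sum of recursive sketches~\cite{BO13}, and dyadic range sums as in~\cite{CM05}.

\paragraph{Lower bounds.}
Our first lower bound adapts the construction for $F_p$ estimation in~\cite{FSW}, which hides information in arrival times. The second uses reverse hypercontractivity, which Sahasranand and Tyagi~\cite{ST} applied to one-way correlation testing. Without expiry, $F_2$ estimation has complexity $\Theta(\epsilon^{-2}\log\frac1\delta\log N)$ in our range of parameters, by Braverman and Zamir~\cite{BZ25} and by Swartworth, Woodruff and Zhou~\cite{SWZ26}. Our additional factor of $\log\frac1\epsilon$ is therefore caused by the window.

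\section{Preliminaries}

\subsection{Notations}
Logarithms are binary, $N$ is sufficiently large, and $\lambda=\lceil\log N\rceil$. \emph{With high probability} means with probability $1-N^{-C}$ for any desired constant $C$.

We start a fresh copy of the algorithm every $N$ steps and run it for $2N$ steps. Each window is seen in full by one of the two live copies, so we assume that the stream has length at most $2N$. A copy that is about to exceed its memory bound halts, and this counts as a failure.

For $s\le t$, let $x(s,t)\in\mathbb Z^u$ be the frequency vector of $a_{s+1},\ldots,a_t$. We write $\|\cdot\|$ for the Euclidean norm, and call $\|x(s,t)\|$ the norm of the interval $(s,t]$. Frequencies are nonnegative, so
\begin{equation}\label{eq:super}
\|x(r,s)\|^2+\|x(s,t)\|^2\le\|x(r,t)\|^2\qquad(r\le s\le t).
\end{equation}

\subsection{Sketches and markers}
Let $B\le \mathrm{poly}(N)$ be a power of two. A \emph{row of width $B$} is the random linear map $(\Pi x)_b=\sum_{i:g(i)=b}\sigma(i)x_i$. Here $g:[u]\to[B]$ is pairwise independent, $\sigma:[u]\to\{\pm1\}$ is $4$-wise independent, and the two are independent of each other. The seed takes $O(\lambda)$ bits. For fixed $x,y,i$, the standard second moment calculations~\cite{AMS99,CCF02} give
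\begin{gather}
\E\ip{\Pi x}{\Pi y}=\ip xy,\qquad \Var\ip{\Pi x}{\Pi y}\le2\|x\|^2\|y\|^2/B,\label{eq:ip}\\
\E\big(\sigma(i)(\Pi x)_{g(i)}-x_i\big)^2\le\|x\|^2/B.\label{eq:pt}
\end{gather}
A \textsc{CountSketch} consists of an odd number $\Theta(\lambda)$ of independent rows. It estimates $x_i$ by the median of the values $\sigma(i)(\Pi x)_{g(i)}$. By \eqref{eq:pt} and Chernoff's bound, the error is at most $3\|x\|/\sqrt B$ with high probability.

Suppose that we maintain $z(t)=\Pi x(0,t)$ exactly, in $O(B\lambda)$ bits.

\begin{definition}[marker]
Fix a \emph{resolution} $\Delta\in\{2^j:j\in\mathbb Z\}$ and an \emph{offset} $\xi\in[0,1)^B$, and let $[z]=\Delta\lfloor z/\Delta+\xi\rfloor$, coordinatewise. A \emph{marker} placed at time $s$ holds, at each time $t\ge s$, the vector $V=[z(t)]-[z(s)]$.
\end{definition}

A \emph{random offset} has pairwise independent coordinates, each uniform on $\{0,\frac1K,\ldots,\frac{K-1}K\}$. Here $K=\mathrm{poly}(N)$ is a power of two that exceeds every resolution we use. Its seed takes $O(\lambda)$ bits.

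\begin{lemma}\label{lem:marker}
Given access to $z(t)$, $\Delta$ and $\xi$, a marker can be maintained in
\[
O\Big(B\log\Big(2+\frac{\|\Pi x(s,t)\|^2}{B\Delta^2}\Big)\Big)
\]
bits. Every coordinate of $e=V-\Pi x(s,t)$ satisfies $|e_b|\le\Delta$. For fixed $\Pi,s,t$ and a random offset, $e_b$ is a function of $\xi_b$ with mean zero.
\end{lemma}
\begin{proof}
The marker starts at $0$, and at time $t$ we add $[z(t)]-[z(t-1)]$ to it. For every $z$, coordinate $b$ of $[z]-z$ lies in $(\Delta\xi_b-\Delta,\Delta\xi_b]$, which gives $|e_b|\le\Delta$. We store the integers $V_b/\Delta$ consecutively, in a self-delimiting code that spends $O(\log(2+n^2))$ bits on the integer $n$. The size bound follows from the concavity of the logarithm. Finally, $z_b/\Delta$ is a multiple of $1/K$, and $\E\lfloor w+\xi_b\rfloor=w$ for every such multiple $w$.
\qed\end{proof}

\section{An Estimation of All Frequencies at All Times}\label{sec:freq}

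At every scale $R$ we cut the stream into \emph{buckets} of norm about $R$, and call the cut points \emph{$R$-ticks}. Inside a bucket we make a \emph{record} whenever the count of an element has grown by about $\eta R$. The algorithm is given in Fig.~\ref{alg:freq}.

\begin{figure}[ht]
\begin{framed}
\noindent\textbf{ApproxFrequencies$(\eta)$}\small

\smallskip\noindent
Let $B$ be the least power of $4$ with $B\ge(240/\eta)^2$. Maintain one exact \textsc{CountSketch} of width $B$ of the entire stream. For each scale $R\in\{1,2,4,\ldots,2^{\lambda+1}\}$, let $\theta=4R/\sqrt B$, declare time $0$ an $R$-tick, and do the following.
\begin{enumerate}
\item In each row keep one marker $V$, placed at the latest $R$-tick, with resolution $R/(8\sqrt B)$ and offset $0$.
\item\label{st:rec} When $i$ arrives at time $t$, update the markers and let $\hat x_i$ be the median of $\sigma(i)V_{g(i)}$ over the rows. Let $c_i$ denote the number of records of $i$ in the open bucket. While $\hat x_i\ge(c_i+2)\theta$, add a record $(i,t)$.
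\item If the median of $\|V\|$ is at least $R/2$, declare $t$ an $R$-tick, close the bucket and open a new one.
\item Keep the endpoints and records of the open bucket and of the nine latest closed buckets.
\end{enumerate}
\emph{Query $(s,t]$ at time $t$.} Take the least scale $R$ whose oldest kept bucket starts no later than $s$. Let $\hat n_i$ be $\theta$ times the number of kept records of $i$ at this scale whose time is after $s$.
\end{framed}
\caption{Estimating the frequencies in a window}\label{alg:freq}
\end{figure}

\begin{theorem}\label{thm:freq}
Let $1/\mathrm{poly}(N)\le\eta\le1$. The algorithm of Fig.~\ref{alg:freq} uses $O(\eta^{-2}\log^2N)$ bits. With high probability, $|\hat n_i-x_i(s,t)|\le\eta\|x(s,t)\|$ for all $s<t$ and all $i$ simultaneously.
\end{theorem}

Let $\cE$ be the event that the following hold for every $s<t$, where $x=x(s,t)$:
\begin{enumerate}
\item[(a)] the median of $\|\Pi x\|$ over the rows lies in $(1\pm\frac18)\|x\|$;
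\item[(b)] for every $i$, the median of $\sigma(i)(\Pi x)_{g(i)}$ is within $3\|x\|/\sqrt B$ of $x_i$;
\item[(c)] the average of $\log(2+\|\Pi x\|^2/\|x\|^2)$ over the rows is at most $3$.
\end{enumerate}
For one interval, (a) and (b) hold with high probability by \eqref{eq:ip}, \eqref{eq:pt} and Chernoff's bound. If there are $d$ rows, the product of the numbers $2+\|\Pi x\|^2/\|x\|^2$ has expectation $3^d$, so (c) fails with probability at most $(3/8)^d$. By a union bound, $\cE$ holds with high probability. Since $\cE$ covers all intervals, it does not matter that the ticks depend on the sketch.

\begin{lemma}\label{lem:ticks}
On $\cE$, every bucket of scale $R$ has norm at most $R$, and every closed one has norm at least $R/3$. The scale $R$ chosen for a query exists and satisfies $R\le2\|x(s,t)\|$.
\end{lemma}
\begin{proof}
For $R\le2$ the markers are exact and every time is a tick, so closed buckets have norm $1$. Let $R\ge4$, and let $x$ be the vector of the open bucket. By Lemma~\ref{lem:marker} and (a), the median of $\|V\|$ is within $(\|x\|+R)/8$ of $\|x\|$. So $\|x\|\ge R/3$ when a tick is declared, and $\|x\|<5R/7$ when it is not. One more arrival raises the norm to at most $5R/7+1\le R$.

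The entire stream has norm at most $2N$. By \eqref{eq:super}, the largest scale therefore closes at most nine buckets and discards none, so a suitable scale exists. If the chosen scale is $R>1$, then $(s,t]$ contains nine closed buckets of scale $R/2$, and \eqref{eq:super} gives $\|x(s,t)\|^2\ge9(R/6)^2$. If $R=1$, we use $\|x(s,t)\|\ge1$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:freq}]
Assume $\cE$, and consider a bucket of scale $R$ that starts at time $p$. By (b) and Lemmas~\ref{lem:marker} and~\ref{lem:ticks}, the estimate in Step~\ref{st:rec} has error at most $(3+\frac18)R/\sqrt B\le\theta$. Hence, at every time $t'$ in the bucket,
\begin{equation}\label{eq:inv}
c_i\theta\le x_i(p,t')<(c_i+3)\theta .
\end{equation}
Indeed, the left inequality holds whenever a record is added, the right one holds initially and whenever the loop ends, and nothing changes between arrivals of $i$.

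Subtracting \eqref{eq:inv} at two times shows that the records count the occurrences of $i$ in any subinterval of a bucket to within $3\theta$. A query involves at most ten buckets, so its error is at most
\[
30\theta=120R/\sqrt B\le240\|x(s,t)\|/\sqrt B\le\eta\|x(s,t)\|.
\]

\noindent\textbf{Memory Usage.}
The exact sketch takes $O(B\lambda^2)$ bits. Fix a scale, and let $x$ be the vector of its open bucket. Its markers have $B\Delta^2=R^2/64\ge\|x\|^2/64$, so by Lemma~\ref{lem:marker} and (c) they take $O(B\lambda)$ bits in total. By \eqref{eq:inv}, a bucket has $\sum_ic_i\le\sum_ic_i^2\le R^2/\theta^2=B/16$ records, of $O(\lambda)$ bits each. Summing over the $O(\lambda)$ scales gives $O(B\lambda^2)$.
\qed\end{proof}

\section{An Estimation of the $L_2$ Norm}\label{sec:norm}

\begin{theorem}\label{thm:norm}
There is an algorithm that, for any fixed $s<t$, returns at time $t$ a value in $(1\pm\epsilon)\|x(s,t)\|$ with probability $1-\delta$. It does not need to know $s$ in advance, and its memory is
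\[
O\Big(\epsilon^{-2}\log N\,\big(\log N+(\log\tfrac1\epsilon+h^2)\log\tfrac1\delta\big)\Big).
\]
\end{theorem}

\begin{proof}[of Theorem~\ref{thm:main}(i), given Theorem~\ref{thm:norm}]
Compute $\hat n_i$ with $\eta=\gamma\epsilon/4$, and compute $\hat L_2\in(1\pm\frac\epsilon4)L_2$, each with failure probability $\delta/2$. Report the elements with $\hat n_i>(1-\frac\epsilon2)\gamma\hat L_2$; all of them appear in records. This threshold lies between $(1-\frac{3\epsilon}4)\gamma L_2$ and $(1-\frac\epsilon4)\gamma L_2$, and $|\hat n_i-n_i|\le\frac\epsilon4\gamma L_2$. So the output satisfies Definition~\ref{def:hh}.
\qed\end{proof}

\subsection{Reduction to additive error}\label{sec:epochs}
We may assume that $\epsilon=2^{-\ell}$ for an integer $\ell$. We run Fig.~\ref{alg:freq} with $\eta=1$ only to obtain its ticks. Fix its coins so that $\cE$ holds, which excludes probability at most $\delta/2$. All other coins are independent of these, so from now on \emph{the ticks are fixed times}. For scales above $2^{\lambda+1}$ we let $0$ be the only tick, which is consistent with the norm bounds of Lemma~\ref{lem:ticks}.

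Each tick $a$ of each scale $R'\le 2^{\lambda+1}$ starts an \emph{epoch}, which lasts as long as the bucket that starts at $a$ is kept. Put $R=16R'$. Throughout the epoch, $\|x(a,t)\|\le10R'\le R$. Only $O(\lambda)$ epochs are alive at any time. By Lemma~\ref{lem:ticks}, for each query we can find a live epoch with $a\le s$ and $R\le32\|x(s,t)\|$. After rescaling $\epsilon$ by a constant, it thus suffices for each epoch to estimate $\|x(s,t)\|^2$ to within $O(\epsilon R^2)$.

If $\epsilon R<1$, the epoch has at most $R^2<\epsilon^{-2}$ elements and we store them all. So assume $\epsilon R\ge1$. Let $P_0=\{a\}$, and for $1\le j\le\ell$ let $P_j$ consist of $a$ and the $(2^{-j}R)$-ticks in the epoch. Let $\pi_j(s)$ be the last point of $P_j$ that is at most $s$. By Lemma~\ref{lem:ticks} and \eqref{eq:super},
\begin{equation}\label{eq:nets}
|P_j|=O(4^j),\qquad\|x(\pi_j(s),s)\|\le2^{-j}R .
\end{equation}
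The epoch stores all these sets once, in $O(\epsilon^{-2}\lambda)$ bits. Replacing $s$ by $\pi_\ell(s)$ changes $\|x(s,t)\|^2$ by at most $2\epsilon R^2$, so we assume that $s\in P_\ell$.

\subsection{An estimation by markers}\label{sec:chain}

\begin{lemma}\label{lem:chain}
Let $1\le k\le\ell$. There is a structure that, for any fixed epoch, point $q\in P_k$ and time $t\ge q$ in the epoch, estimates $\|x(q,t)\|^2$ to within $O(\epsilon R^2)$ with probability $9/10$. It takes $O(k^2\epsilon^{-2})$ bits per epoch, and $O(k\epsilon^{-2}\lambda)$ bits shared by all epochs.
\end{lemma}
\begin{proof}
Let $\kappa$ be the least power of $4$ above $k$. For $0\le j\le k$ draw, all independently, a row $\Pi_j$ of width $B_j=\kappa4^{\ell-j}$ and two random offsets $\xi_j,\xi'_j$. The seeds and the exact vectors $\Pi_jx(0,t)$ form the shared part. In a given epoch put $\Delta=\epsilon R/\sqrt\kappa$, so that $B_j\Delta^2=4^{-j}R^2$.

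In row $0$ the epoch keeps two markers placed at $a$, with resolution $\Delta$ and offsets $\xi_0,\xi_0'$. In row $j\ge1$ it keeps two markers placed at the latest point of $P_{j-1}$, with resolution $\Delta$ and offsets $\xi_j,\xi'_j$. At each time $p\in P_j$ it saves their current values $V_{j,p}$ and $V'_{j,p}$, which describe $x(\pi_{j-1}(p),p)$. It also places at $p$ a marker $Y_{j,p}$ with resolution $2^j\Delta$ and offset $\xi_j'$, and keeps it until the epoch ends.

Given $q$, let $q_k=q$ and $q_{j-1}=\pi_{j-1}(q_j)$, so that $q_0=a$. Put $v_0=w_0=x(a,t)$, and for $j\ge1$ put $v_j=x(q_{j-1},q_j)$ and $w_j=v_j+2x(q_j,t)$. Then $\|v_j\|\le2^{1-j}R$ and $\|w_j\|\le2R$, and by telescoping,
\[
\|x(q,t)\|^2=\ip{v_0}{w_0}-\sum_{j=1}^k\ip{v_j}{w_j}.
\]
Let $Z_0$ be the inner product of the two markers of row $0$, and let $Z_j=\ip{V_{j,q_j}}{V'_{j,q_j}+2Y_{j,q_j}}$. We return $Z_0-\sum_{j\ge1}Z_j$.

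By Lemma~\ref{lem:marker}, $Z_j=\ip{\Pi_jv_j+e}{\Pi_jw_j+e'}$ with $|e_b|\le\Delta$ and $|e'_b|\le3\cdot2^j\Delta$. Given $\Pi_j$, the vectors $e$ and $e'$ are independent, and each has pairwise independent coordinates of mean zero. With \eqref{eq:ip}, this gives $\E Z_j=\ip{v_j}{w_j}$ and
\[
\Var Z_j\le\frac{2\|v_j\|^2\|w_j\|^2}{B_j}+\Delta^2\|w_j\|^2+9\cdot4^j\Delta^2\|v_j\|^2+9\cdot4^jB_j\Delta^4\le81\Delta^2R^2 .
\]
The $Z_j$ are independent and there are at most $\kappa$ of them. So the answer is unbiased and has variance at most $81\epsilon^2R^4$. By Chebyshev's inequality its error is $O(\epsilon R^2)$ with probability $19/20$.

\smallskip\noindent\textbf{Memory Usage.}
Let $M_j$ be the maximum of $\|\Pi_jx(a,t)\|$ over the epoch. Lemma~\ref{lem:max} in the appendix gives $\E M_j^2=O(R^2)$, so $G_j=\log(2+M_j^2/R^2)$ has expectation $O(1)$. Every subinterval of the epoch has a sketch of norm at most $2M_j$. By Lemma~\ref{lem:marker}, at all times each $Y_{j,p}$ takes $O(B_jG_j)$ bits, and the two markers of resolution $\Delta$ take $O(B_j(j+G_j))$ bits. A saved value describes an interval of norm at most $2^{1-j}R$, so it takes $O(B_j)$ bits in expectation. The codes are stored in the order of $P_j$, and no pointers are needed. By \eqref{eq:nets}, the expected peak memory of the epoch is $O(\sum_j4^jB_j)=O(k^2\epsilon^{-2})$. The epoch abandons its structure if it would exceed $20$ times this bound. This has probability at most $1/20$ and does not affect other epochs.
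\qed\end{proof}

Taking $k=\ell$ and the median of $O(\log\frac1\delta)$ independent structures gives the following.

\begin{proposition}\label{prop:lin}
The guarantee of Theorem~\ref{thm:norm} can be achieved in $O(\epsilon^{-2}\lambda(\lambda+\ell^2\log\frac1\delta))$ bits.
\end{proposition}

If $1/\epsilon\le\lambda^8$, then $\ell=O(h)$ and this proves Theorem~\ref{thm:norm}.

\subsection{An estimation by sampling}\label{sec:sample}
Now let $1/\epsilon>\lambda^8$. To reduce $\ell^2$ to $\ell$, we use markers only down to depth $O(\log\log N)$, and sample elements below that depth. Let $k$ be the least integer with $4^k\ge\lambda^5$. Then $k=O(h)$ and $k\le\ell$. The points of $P_k$ cut the epoch into $O(4^k)$ \emph{pieces}, each of norm at most $\rho=2^{-k}R$. Only one piece is open at a time, so we can afford a polylogarithmic overhead for it.

\begin{lemma}\label{lem:cross}
For a piece $(p,q]$ there is a structure that, for any fixed $s\in P_\ell\cap[p,q]$ and $t\ge q$ in the epoch, estimates $\ip{x(s,q)}{x(q,t)}$ to within $O(\epsilon R^2)$ with probability $9/10$. It takes $O(\epsilon^{-2})$ bits until time $q$, and $O(4^{-k}\epsilon^{-2}\ell)$ bits afterwards.
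\end{lemma}
\begin{proof}
Write $v=x(p,q)$, $y=x(q,t)$, $\theta=\epsilon R$, $m=\rho^2/\theta^2=4^{-k}\epsilon^{-2}$ and $J=2\lambda$. Draw $J$ independent functions $H_1,\ldots,H_J:[u]\to\{0,1\}$, each with pairwise independent uniform values. Let $D_r(i)=H_1(i)\cdots H_r(i)$, with $D_0(i)=1$, and let $D_rx$ be the vector with coordinates $D_r(i)x_i$. For each \emph{level} $0\le r<J$ put
\[
\theta_r=2^{-r/2}\theta,\qquad\nu_r=\theta_r/\sqrt\lambda,\qquad\tau_{r,c}=\lceil c^{2/3}\theta_r\rceil,\qquad\chi_r(i)=2^rD_r(i)\big(1-2H_{r+1}(i)\big).
\]
The last quantities telescope: $\sum_{r<J}\chi_r(i)=1-2^JD_J(i)$.

\smallskip\noindent\emph{Step 1: collecting records.}
While the piece is open, each level $r$ runs a \textsc{CountSketch} of width $\Theta(\lambda^2m)$ on the arrivals $i$ with $D_r(i)=1$. These sketches take $O(\lambda^5m)=O(\epsilon^{-2})$ bits together. When such an $i$ arrives, we repeat the following for as long as it applies. If $i$ has $c-1$ records at level $r$ and its estimated frequency is at least $c^{2/3}\theta_r+\nu_r$, we create its $c$-th record. The record holds $i,r,c$ and the time, and has the integer \emph{weight} $\chi_r(i)(\tau_{r,c}-\tau_{r,c-1})$.

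Let $\cG_r$ be the event that all estimates of level $r$ have error at most $\nu_r$. Let $\cG$ be the event that all $\cG_r$ hold, that $D_Jv=0$, and that
\begin{equation}\label{eq:markov}
\sum_{r<J}2^r\|D_rv\|^2\le100J\rho^2,\qquad\sum_{r<J}2^r\|D_ry\|^2\le100JR^2 .
\end{equation}
By Markov's inequality, each part of \eqref{eq:markov} fails with probability at most $0.01$. Given the first part, a width of at least $900J\lambda m$ makes every $\cG_r$ hold with high probability. Also $\Pr[D_Jv\ne0]\le2N2^{-J}$. Hence $\Pr[\cG]\ge0.97$.

On $\cG$, an element $i$ has at most $D_r(i)\lfloor w^{3/2}\rfloor$ records at level $r$, where $w=v_i/\theta_r$. We have $\E D_r(i)=2^{-r}=(v_i/\theta)^2w^{-2}$ when $v_i>0$, and $w$ grows geometrically with $r$. So the sum of these bounds has expectation at most
\[
\sum_i(v_i/\theta)^2\sum_{r:\,w\ge1}w^{-1/2}=O(m).
\]
We abandon the structure if the number of records would exceed $100$ times this bound. This adds $0.01$ to the failure probability, and keeps the records within $O(m\lambda)$ bits. Step~2 analyzes the process without this cap.

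\smallskip\noindent\emph{Step 2: the records determine the inner product.}
Number the records in order of creation. If record $\alpha$ has element $i$ and weight $\beta_\alpha$, let $\omega_\alpha=\beta_\alpha y_i$. For a fixed $s'\in[p,q]$, let $T(s')$ be the sum of $\omega_\alpha$ over the records created by time $s'$.

Suppose that $\cG_r$ holds and $D_r(i)=1$. Let $c$ be the number of records of $i$ at level $r$ by time $s'$, and let $f=x_i(p,s')$. As in \eqref{eq:inv},
\[
c^{2/3}\theta_r\le f<(c+1)^{2/3}\theta_r+2\nu_r .
\]
Define $e_{r,i}=f-\tau_{r,c}$. Since $f$ is an integer, $0\le e_{r,i}\le f$. Since $(c+1)^{2/3}-c^{2/3}\le(c+1)^{-1/3}$, also $e_{r,i}\le(c+1)^{-1/3}\theta_r+2\nu_r$. Now put $w=f/\theta_r$. If $w\ge4$ then $(c+1)^{2/3}\ge w/2$. Therefore
\[
e_{r,i}^2\le\theta_r^2\,\phi(w),\qquad\text{where}\quad\phi(w)=\begin{cases}w^2&\text{if }w<4,\\4/w+8/\lambda&\text{if }w\ge4.\end{cases}
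\]
If $\cG_r$ fails or $D_r(i)=0$, define $e_{r,i}=0$. For each $i$ we have $\sum_{r<J}\phi(f/\theta_r)=O(1)$, by summing two geometric series.

On $\cG$,
\[
\ip{x(p,s')}y-T(s')=\sum_{r,i}\chi_r(i)\,e_{r,i}\,y_i .
\]
We bound the right side without conditioning on $\cG$. Given $H_1,\ldots,H_r$ and the coins of the sketches, all terms of lower levels and all the numbers $e_{r,i}$ are determined, while the signs $1-2H_{r+1}(i)$ are uniform and pairwise independent. So the terms are orthogonal, and the second moment of their sum is at most
\[
\sum_{r,i}4^r2^{-r}\theta_r^2\,\phi\big(x_i(p,s')/\theta_r\big)\,y_i^2=O(\theta^2\|y\|^2)=O(\epsilon^2R^4).
\]
Apply this with $s'=s$ and $s'=q$. At the cost of another $0.01$ in probability, the suffix sum $T(q)-T(s)$ of the vector $\omega$ is within $O(\epsilon R^2)$ of $\ip{x(s,q)}y$.

\smallskip\noindent\emph{Step 3: shortening the records.}
At time $q$ we discard the sketches and draw the seed $(g,\sigma)$ of a row $\Pi$ of width $\epsilon^{-6}$. No counters are kept for this row. In each record we replace $i$ by $g(i)$, $\sigma(i)$ and $H_{r+1}(i)$, and we replace the time by the number of points of $P_\ell$ that precede it. A record now takes $O(\ell)$ bits. It still determines its weight, and whether it was created after $s$. Define
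\[
\omega'_\alpha=\beta_\alpha\,\sigma(i)\,(\Pi D_ry)_{g(i)} .
\]
Fix an outcome of Step~1 in which $\cG$ holds and the cap is respected. By \eqref{eq:markov} and the Cauchy--Schwarz inequality,
\[
\Gamma:=\sum_{r<J}2^r\|D_rv\|\,\|D_ry\|\le100J\rho R=O(R^2).
\]
The records of $i$ at level $r$ have total absolute weight at most $2^rD_r(i)v_i$. It follows that $\|\omega\|_1\le\Gamma$, and by \eqref{eq:pt} that $\E|\omega'_\alpha-\omega_\alpha|\le|\beta_\alpha|\,\epsilon^3\|D_ry\|\le\epsilon^3\Gamma$. There are $O(\epsilon^{-2})$ records. Hence, except with probability $0.01$, we have $\|\omega'-\omega\|_1=O(\epsilon R^2)$ and $\|\omega'\|_1=O(R^2)$.

\smallskip\noindent\emph{Step 4: suffix sums.}
We cannot afford a counter for each $\omega'_\alpha$. However, $\omega'$ is linear in $y$, and its change on each arrival can be computed from the short records and the seeds. Let $\bar\omega$ be the vector of the sums of $\omega'$ over all dyadic intervals of indices, so that $\|\bar\omega\|_1=O(\lambda R^2)$. We maintain one fresh row of width $B=\Theta(\lambda^2/\epsilon)$ applied to $\bar\omega$. Two entries collide with probability $1/B$, so the row estimates any entry with expected absolute error at most $\|\bar\omega\|_1/B$. A suffix is a disjoint union of $O(\lambda)$ dyadic intervals. Thus, except with probability $0.01$, we obtain the required suffix sum of $\omega'$ to within $O(\epsilon R^2)$, and we return it.

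The failure probabilities add up to less than $1/10$. After time $q$, the records take $O(m\ell)$ bits. The seeds and the last row take $O(\lambda^3/\epsilon)$ bits, which is $O(m)$ because $1/\epsilon>\lambda^8$ and $4^k<4\lambda^5$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:norm}]
Only the case $1/\epsilon>\lambda^8$ remains. Let $q$ be the end of the piece that starts at $\pi_k(s)$, or $q=t$ if that piece is still open. Then
\[
\|x(s,t)\|^2=\|x(s,q)\|^2+\|x(q,t)\|^2+2\ip{x(s,q)}{x(q,t)} .
\]
The last two terms vanish if the piece is open. Otherwise we estimate them by Lemmas~\ref{lem:chain} and~\ref{lem:cross}. For the first term, we run Proposition~\ref{prop:lin} separately on each piece, with accuracy $4^k\epsilon$ and failure probability $1/20$, and freeze its state when the piece ends. Its additive error is $O(4^k\epsilon\rho^2)=O(\epsilon R^2)$. All three estimates are good with probability at least $3/4$, and we take the median of $O(\log\frac1\delta)$ independent repetitions.

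\smallskip\noindent\textbf{Memory Usage.}
Consider one repetition in one epoch. The copies of Proposition~\ref{prop:lin} take $O(4^k(4^k\epsilon)^{-2}\lambda^3)=O(\epsilon^{-2})$ bits. Lemma~\ref{lem:chain} takes $O(k^2\epsilon^{-2})$ bits, and Lemma~\ref{lem:cross} takes $O(\ell\epsilon^{-2})$ bits over all pieces. Over all epochs and repetitions, and including the shared part of Lemma~\ref{lem:chain}, this is $O(\epsilon^{-2}\lambda(\ell+h^2)\log\frac1\delta)$. The structures of Section~\ref{sec:epochs} add $O(\epsilon^{-2}\lambda^2)$.
\qed\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we assume the hypotheses of Theorem~\ref{thm:main}(ii), and prove one lower bound for each term of $\cM$.

\subsection{Preliminaries}
Let $\psi(z)=z/\sqrt{1-z^2}$, $\psi_+=\psi(\gamma)$ and $\psi_-=\psi((1-\epsilon)\gamma)$. Since $\gamma\le\frac13$,
\begin{equation}\label{eq:psi}
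\gamma\le\psi_+\le\tfrac12,\qquad\psi_+-\psi_-\le2\gamma\epsilon .
\end{equation}
Suppose that an element has frequency $Q$, and that the squared frequencies of all \emph{other} elements sum to $A$. Then the element must be reported if $Q>\psi_+\sqrt A$, and must not be reported if $Q<\psi_-\sqrt A$.

A \emph{filler} at position $t\le2N$ is the element $t$, so fillers never repeat. All other elements are taken from $\{2N+1,\ldots,3N\}$. In both proofs, Alice encodes independent uniform blocks $X_1,X_2,\ldots$ in a stream of length at most $N/4$, and passes the memory state $M$ to Bob. Bob appends at most $N/2$ elements. He then appends fillers until the window is $(s,s+N]$, for a time $s$ of his choice in Alice's part. Let $U$ denote the coins of the algorithm, and let $W_b=(M,U,X_1,\ldots,X_{b-1})$. By the chain rule, the memory is at least
\begin{equation}\label{eq:chain}
I(X_1,X_2,\ldots;M\mid U)=\sum_bI(X_b;W_b).
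\end{equation}

\subsection{The cost of remembering arrival times}

\begin{theorem}\label{thm:lb1}
Failure probability $1/3$ requires $\Omega(\gamma^{-2}\epsilon^{-2}\log^2N)$ bits.
\end{theorem}
\begin{proof}
Let $k=\lfloor(8\gamma\epsilon)^{-2}\rfloor\ge1$, and let $T$ be the largest power of two that is at most $N^{\zeta/2}$. Let $f$ run, in decreasing order, over the powers of two in $[\sqrt{N/k},\,N/(8kT)]$. Since $\sqrt{N/k}\ge8N^\zeta$, there are $\Omega(\log N)$ such values. For each $f$, Alice takes $k$ new elements and writes for each of them a segment of $T$ slots of length $f$. One uniformly random slot holds $f$ copies of the element, and the others hold fillers. The total length is at most $N/4$. The blocks $X_b$ are the bits of the slot numbers, most significant first. There are $\Omega(k\log^2N)$ of them.

Consider an element $i$ with slot length $f$. Given the earlier bits of its slot number, the next bit says whether its slot lies after a certain slot boundary $s$. Bob appends $Q$ copies of $i$ and starts the window at $s$. If the slot has expired, then $i$ has frequency $Q$ and $A=A_0-Q$. Otherwise $i$ has frequency $Q+f$ and $A=A_0-Q-f$. Here $A_0=N+\sum(f'^2-f')$, where $f'$ ranges over the slot lengths of all later segments. So Bob knows $A_0$, and $N\le A_0\le N+\frac43kf^2\le4kf^2$.

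Bob takes the largest integer $Q\ge0$ with $Q<\psi_-\sqrt{A_0-Q}$. Note that $Q\le\sqrt kf\le N/8$. If the slot has expired, $i$ must not be reported. Put $A'=A_0-Q-1$. By maximality $Q+1\ge\psi_-\sqrt{A'}$, and by \eqref{eq:psi},
\[
(\psi_+-\psi_-)\sqrt{A'}\le4\gamma\epsilon\sqrt kf\le f/2<f-1 .
\]
So $Q+f>\psi_+\sqrt{A'}$, and $i$ must be reported if the slot is active. Thus Bob recovers $X_b$ from $W_b$ with probability $2/3$. By Fano's inequality, every term of \eqref{eq:chain} is $\Omega(1)$.
\qed\end{proof}

\subsection{The cost of high probability}

We use the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:corr}
Let $X$ be uniform on $\{\pm1\}^n$, let $W$ be jointly distributed with $X$, and let $0<\mu\le\frac12$. Let $Y_j=ZX_jS_j$, where $Z$ is a uniform sign, each $S_j$ is a sign of mean $\mu$, and $Z,S_1,\ldots,S_n,(X,W)$ are independent. If some function of $(W,Y)$ equals $Z$ with probability at least $1-\beta$, then $I(X;W)\ge\frac1{4\mu^2}\log\frac1{8\beta}$.
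\end{lemma}

\begin{theorem}\label{thm:lb2}
Failure probability $\delta$ requires $\Omega(\epsilon^{-2}\log\frac1\epsilon\log\frac1\delta\log N)$ bits.
\end{theorem}
\begin{proof}
We may assume that $\epsilon,\delta\le2^{-10}$, since otherwise $\log\frac1\epsilon\log\frac1\delta=O(\log N)$ and Theorem~\ref{thm:lb1} applies. Let $k$ be the least power of two with $k\ge\epsilon^{-2}\log\frac1\delta$. Let $f$ run, in decreasing order, over the $\Omega(\log N)$ powers of two in $[\sqrt{N/k},\,N/(8k)]$. For each $f$, Alice takes $k$ new elements and writes each as a run of $f$ copies. The total length is at most $N/4$.

The order of the $k$ runs is given by a complete binary tree. The root holds the $k$ elements in a fixed order. Each internal node groups its list into consecutive pairs, and has a uniform string of signs, one for each pair. The sign selects the member of the pair that goes to the right child, and the other member goes to the left child. The runs are written in the order of the leaves, from left to right. The blocks $X_b$ are the strings of all nodes of all trees, with ancestors listed before descendants. Thus $W_b$ determines the list at node $b$.

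Fix $f$ and an integer $j\ge0$ with $\mu:=128\epsilon2^j\le\frac12$. Consider a node of depth $2j$. Its string $X=X_b$ has length $n=k4^{-j}/2$. Give Bob the string $Y$ of Lemma~\ref{lem:corr}. For each pair, he appends $2^jf$ copies of the member selected by $Y$; these are at most $kf/2\le N/16$ elements in all. He then appends $Q$ copies of a new element $i^*$, and starts the window between the two children of the node.

An element selected by $Y$ still has its run in the window exactly when $X$ and $Y$ agree on its pair. There are $(n+\ip XY)/2$ agreements, and each contributes a cross term of $2\cdot2^jf^2$. So for the element $i^*$ we have
\[
A=A_0-Q+2^jf^2\ip XY,
\]
where $A_0$ depends neither on the strings nor on $Q$, and
\[
N\le A_0\le N+\tfrac43kf^2+n4^jf^2+n2^jf^2\le4kf^2 .
\]
Bob takes the least integer $Q$ with $Q>\psi_+\sqrt{A_0-Q}$. Then $Q\le N/8+1$, so $A':=A_0-Q\ge N/2$. By minimality, and since $\gamma\epsilon\sqrt{N/2}\ge2$,
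\[
\psi_+\sqrt{A'}<Q\le\psi_+\sqrt{A'}+2\le(1+\epsilon)\psi_+\sqrt{A'} .
\]

By Hoeffding's inequality, $Z\ip XY\ge\mu n/2$ except with probability $e^{-\mu^2n/8}\le\delta$. In that case $Z(A-A')\ge32\epsilon kf^2\ge8\epsilon A'$. If $Z=-1$, then $A\le A'$ and $i^*$ must be reported. If $Z=1$, then by \eqref{eq:psi},
\[
\psi_-\sqrt A\ge(1-2\epsilon)\sqrt{1+8\epsilon}\;\psi_+\sqrt{A'}>(1+\epsilon)\psi_+\sqrt{A'}\ge Q,
\]
and $i^*$ must not be reported. The stream is independent of the coins of the algorithm, so Bob finds $Z$ with probability at least $1-2\delta$.

Lemma~\ref{lem:corr} now gives $I(X_b;W_b)=\Omega(4^{-j}\epsilon^{-2}\log\frac1\delta)$. There are $4^j$ nodes of depth $2j$ in each tree, $\Omega(\log\frac1\epsilon)$ values of $j$, and $\Omega(\log N)$ trees. The theorem follows from \eqref{eq:chain}.
\qed\end{proof}

Theorems~\ref{thm:lb1} and~\ref{thm:lb2} together prove Theorem~\ref{thm:main}(ii).

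\section{Conclusions}
At constant failure probability, $L_2$-heavy-hitters on a sliding window take $\Theta(\gamma^{-2}\epsilon^{-2}\log^2N)$ bits. The frequency estimates can be made correct at all times at no asymptotic cost. Any extra cost of high probability comes from locating the threshold $\gamma L_2$ precisely, and Theorem~\ref{thm:lb2} shows that such a cost exists.

We leave open whether the term containing $h^2$ in Theorem~\ref{thm:main} is necessary. It can dominate only if $\gamma\ge1/\log\log N$, $\delta\le N^{-1/(\log\log N)^2}$ and $\omega(1)\le\log\frac1\epsilon\le(\log\log N)^2$ all hold. We have also not treated $L_p$ for $p<2$, where the joint dependence on $\gamma$, $\epsilon$ and $\delta$ may be different.

\begin{thebibliography}{99}
\bibitem{AMS99} N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.} 58(1), 1999.
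\bibitem{Borell} C. Borell. Positivity improving operators and hypercontractivity. \emph{Math. Z.} 180, 1982.
\bibitem{BZ25} M. Braverman, O. Zamir. Optimality of frequency moment estimation. STOC 2025.
\bibitem{BPTree} V. Braverman, S. Chestnut, N. Ivkin, J. Nelson, Z. Wang, D. Woodruff. BPTree: an $\ell_2$ heavy hitters algorithm using constant memory. PODS 2017.
\bibitem{BGO} V. Braverman, R. Gelles, R. Ostrovsky. How to catch $L_2$-heavy-hitters on sliding windows. \emph{Theor. Comput. Sci.} 554, 2014. arXiv:1012.3130.
\bibitem{BGLWZ} V. Braverman, E. Grigorescu, H. Lang, D. Woodruff, S. Zhou. Nearly optimal distinct elements and heavy hitters on sliding windows. APPROX 2018. We quote the corrected version, arXiv:1805.00212.
\bibitem{BO07} V. Braverman, R. Ostrovsky. Smooth histograms for sliding windows. FOCS 2007.
\bibitem{BO13} V. Braverman, R. Ostrovsky. Generalizing the layering method of Indyk and Woodruff: recursive sketches for frequency-based vectors on streams. APPROX 2013.
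\bibitem{CCF02} M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. ICALP 2002.
\bibitem{CM05} G. Cormode, S. Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. \emph{J. Algorithms} 55(1), 2005.
\bibitem{DGIM02} M. Datar, A. Gionis, P. Indyk, R. Motwani. Maintaining stream statistics over sliding windows. \emph{SIAM J. Comput.} 31(6), 2002.
\bibitem{FSW} S. Feng, W. Swartworth, D. Woodruff. Tight bounds for heavy-hitters and moment estimation in the sliding window model. ICALP 2025. arXiv:2504.21175.
\bibitem{GT02} P. Gibbons, S. Tirthapura. Distributed streams algorithms for sliding windows. SPAA 2002.
\bibitem{IW05} P. Indyk, D. Woodruff. Optimal approximations of the frequency moments of data streams. STOC 2005.
\bibitem{JW19} R. Jayaram, D. Woodruff. Towards optimal moment estimation in streaming and distributed models. APPROX 2019.
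\bibitem{LT06} L. K. Lee, H. F. Ting. A simpler and more efficient deterministic scheme for finding frequent items over sliding windows. PODS 2006.
\bibitem{Moricz} F. M\'oricz. Moment inequalities and the strong laws of large numbers. \emph{Z. Wahrsch. Verw. Gebiete} 35, 1976.
\bibitem{MORSS} E. Mossel, R. O'Donnell, O. Regev, J. Steif, B. Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J. Math.} 154, 2006.
\bibitem{ST} K. R. Sahasranand, H. Tyagi. Communication complexity of distributed high dimensional correlation testing. arXiv:2005.10571.
\bibitem{SWZ26} W. Swartworth, D. Woodruff, S. Zhou. High probability streaming lower bounds for $F_2$ estimation. arXiv:2609.17286.
\bibitem{WZ21} D. Woodruff, S. Zhou. Tight bounds for adversarially robust streams and sliding windows via difference estimators. FOCS 2021.
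\end{thebibliography}

\appendix
\section*{Appendix}
\section{Two Probabilistic Lemmas}

The first lemma is a maximal inequality, proved by the bisection argument of M\'oricz~\cite{Moricz}. Similar bounds underlie norm tracking in~\cite{BPTree}.

\begin{lemma}\label{lem:max}
For a row $\Pi$ and times $a\le b$, let $M(a,b)=\max_{a\le t\le b}\|\Pi x(a,t)\|$. Then $(\E M(a,b)^4)^{1/4}\le9\|x(a,b)\|$.
\end{lemma}
\begin{proof}
We use induction on $b-a$; the case $a=b$ is trivial. Let $F=\|x(a,b)\|^2$, and let $c$ be the first time with $\|x(a,c)\|^2>F/2$. By this choice and \eqref{eq:super}, both $(a,c-1]$ and $(c,b]$ have squared norm at most $F/2$. Moreover,
\[
M(a,b)\le\|\Pi x(a,c)\|+\big(M(a,c-1)^4+M(c,b)^4\big)^{1/4}.
\]
By \eqref{eq:ip}, $\E\|\Pi x\|^4\le3\|x\|^4$ for every $x$. Minkowski's inequality and the induction hypothesis give $(\E M(a,b)^4)^{1/4}\le(3^{1/4}+9\cdot2^{-1/4})\sqrt F\le9\sqrt F$.
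\qed\end{proof}

For Lemma~\ref{lem:corr} we need the reverse hypercontractive inequality of Borell~\cite{Borell}, in the two-function form of~\cite{MORSS}. Let $X'$ be uniform on $\{\pm1\}^n$, and let $Y'_j=X'_jS_j$ for independent signs $S_j$ of mean $\mu\ge0$. If $p,q\in(0,1)$ and $\mu^2\le(1-p)(1-q)$, then all nonnegative functions $\varphi,\varphi'$ satisfy
\[
\E[\varphi(X')\varphi'(Y')]\ge\|\varphi\|_p\|\varphi'\|_q,\qquad\text{where }\|\varphi\|_p=\big(\E\varphi(X')^p\big)^{1/p}.
\]

\begin{proof}[of Lemma~\ref{lem:corr}]
Condition on $W=w$. Let $\varphi$ be the density of $X$ with respect to the uniform distribution, and let $D_w=\E[\varphi(X')\log\varphi(X')]$. The average of $D_w$ over $w$ is $I(X;W)$. For some sign $z$, the guess is $-z$ on a set $G$ that contains at least half of the strings $Y$. Take $p=1-2\mu^2\ge\frac12$ and $q=\frac12$. The conditional probability of error is at least
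\[
\tfrac12\Pr[Y\in G\mid W=w,Z=z]=\tfrac12\E[\varphi(X')\mathbf 1_G(zY')]\ge\tfrac18\|\varphi\|_p .
\]
By Jensen's inequality, $\E\varphi(X')^p=\E[\varphi(X)^{p-1}\mid W=w]\ge2^{-(1-p)D_w}$. Hence $\|\varphi\|_p\ge2^{-4\mu^2D_w}$. Averaging over $w$ and using Jensen's inequality again gives $\beta\ge\frac18\,2^{-4\mu^2I(X;W)}$.
\qed\end{proof}

\end{document}
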